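\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Exact Virtual Server Rate of PIR Array Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A PIR array code lets $m$ servers, each holding $t$ cells that amount to a fraction $1/s$ of a database, emulate a private information retrieval protocol for $k$ servers. Blackburn and Etzion found the largest possible virtual server rate $k/m$ for $1<s\leq 2$. For $s>2$ they found its limit as $t\to\infty$, and conjectured that their construction is optimal for every $t$. Wang and Zhang later confirmed this in a range of parameters.

In this paper we prove the conjecture for all $s$ and $t$. Our upper bound holds over every alphabet, and for nonlinear as well as linear codes. We also show that the types of servers in an optimal code, and their proportions, are forced. For every integer $s$ and every $t$, this lets us determine exactly which numbers of servers admit a code of optimal rate. Finally, for each fixed rational $s\geq 2$, we show that exponentially many servers (in $t$) are needed even to come within a small multiple of $1/t^2$ of the optimal rate.
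\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR), introduced in~\cite{CGKS}, is the task of reading an item of a database held by $k$ non-colluding servers without telling any of them which item is wanted. In the classical protocols every server keeps the whole database. Fazeli, Vardy and Yaakobi~\cite{FVY} showed that much of this storage can be saved: with a suitable code, $m$ servers that each keep a small amount of data can play the roles of the $k$ servers in the protocol. This paper is about how large $k$ can be in comparison with $m$.

We begin with the definitions, in a form that does not assume linearity. (Nonlinear PIR codes with one cell per server are studied in~\cite{HL}.) Let $p>t\geq 1$ be integers, write $[p]=\{1,2,\ldots,p\}$, and let $Q$ be a finite alphabet with at least two symbols. The database is a word $x=(x_1,\ldots,x_p)\in Q^p$, whose entries are called \emph{parts}. A \emph{$[t\times m,p]$ array code} consists of $m$ \emph{servers}, where server $v$ stores the $t$ \emph{cells} $\phi_v(x)$ for some function $\phi_v:Q^p\to Q^t$. A set $R$ of servers is a \emph{recovering set} for $x_i$ if $x_i$ is a function of $(\phi_v(x))_{v\in R}$. For a positive integer $k$, the code is a \emph{$k$-PIR array code} if every part has $k$ pairwise disjoint recovering sets. Its \emph{virtual server rate} is then $k/m$. The code is \emph{linear} if $Q$ is a field and every $\phi_v$ is linear.

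Put $s=p/t$. As in~\cite{BE}, let $g(s,t)$ be the largest virtual server rate of a linear code with these parameters. The following are the main results of Blackburn and Etzion.

\begin{theorem}[\cite{BE}]
\label{thm:BE}
For every rational $s>1$ we have $\limsup_{t\to\infty}g(s,t)=(s+1)/(2s)$. If $p=t+d$ with $1\leq d\leq t$, then
\[
g(s,t)=\frac{(2d+1)t+d^2}{(t+d)(2d+1)}.
\]
\end{theorem}

They also gave a construction for every $s>2$ and conjectured that its rate equals $g(s,t)$. They closed with two problems: to improve the upper bound when $s>2$, and to find the smallest $k$ for which the optimal rate is attained. Zhang, Wang, Wei and Ge made progress on the first.

\begin{theorem}[\cite{ZWWG}]
\label{thm:ZWWG}
If $s>2$ and $t\geq 2$, then
$\displaystyle g(s,t)\leq \frac{1}{2p}\Bigl(p+t-1+\frac{t+1}{p+1}\Bigr)$.
\end{theorem}

The work closest to ours is that of Wang and Zhang~\cite{WZ}, who used linear programming to derive an upper bound showing that the Blackburn--Etzion construction is optimal for a wide range of parameters. The second problem was solved for $p=t+1$ in~\cite{BE}, and for $p=t+d$ with $t>d^2-d$ in~\cite{ZWWG}. For $s>2$, Chee, Kiah, Yaakobi and Zhang~\cite{CKYZ} reached the rate of the Blackburn--Etzion construction with fewer servers.\footnote{Our descriptions of~\cite{CKYZ} and~\cite{WZ} are based on their abstracts. We have not compared our arguments with the full texts.}

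Our first goal is to determine the optimal rate with no restriction on the parameters or on the code. The following notation is used throughout.
\begin{enumerate}
\item $d=p-t$ and $c=\lceil s\rceil$, so that $(c-2)t<d\leq (c-1)t$.
\item $a_r=p-rt$ and $b_r=\min\{rt,d\}+1$, for $1\leq r\leq c-1$. Thus $b_r=rt+1$ for $r\leq c-2$, and $b_{c-1}=d+1$.
\item $\nu_1=1$, and $\nu_{r+1}=\nu_r a_r/b_r$ for $1\leq r\leq c-1$.
\item $Z=\nu_1+\nu_2+\cdots+\nu_c$ and $\eps=1/Z$.
\end{enumerate}
We prove that for all $p>t\geq 1$,
\begin{equation}
\label{eq:main}
g(s,t)=\frac{1}{2p}\Bigl(p+t-1+\frac1Z\Bigr),
\qquad
Z=\sum_{r=0}^{c-1}\ \prod_{j=1}^{r}\frac{p-jt}{\min\{jt,p-t\}+1},
\end{equation}
and that no nonlinear code does better. This is the rate of the Blackburn--Etzion construction, so their conjecture holds in full. Theorem~\ref{thm:ZWWG} is the bound obtained by keeping only the first two terms of $Z$.

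Our second goal is to find the number of servers that this rate requires. We solve the second problem of~\cite{BE} whenever $s$ is an integer, and we give exponential lower bounds for all rational $s\geq2$.

Section~\ref{sec:upper} contains the upper bound (Theorem~\ref{thm:upper}). In Subsection~\ref{sec:exact} we deduce~\eqref{eq:main} (Theorem~\ref{thm:exact}), and in Subsection~\ref{sec:structure} we describe the codes that attain it (Theorem~\ref{thm:structure}). The number of servers is determined for integer $s$ in Subsection~\ref{sec:integer} (Theorem~\ref{thm:servers} and Table~\ref{tab:servers}), and is bounded for nearly optimal codes in Subsection~\ref{sec:near} (Theorem~\ref{thm:near}). Section~\ref{sec:conclude} lists some questions that remain.

\section{The Upper Bound}
\label{sec:upper}

We give each server a weight for each part, in such a way that every recovering set is heavy while the total weight of every server is small. These weights form a dual solution of a linear program, so the general approach is shared with~\cite{WZ}. Their choice extends an observation from~\cite{ZWWG}: a server holding $t$ uncoded parts cannot help to decode a sum of more than $t+1$ parts.

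\subsection{The Contents of a Single Server}

For $I\subseteq[p]$ write $x_I=(x_i)_{i\in I}$. We attach three sets to a server $v$.
\begin{itemize}
\item The \emph{support} $A_v$ is the set of $i$ such that $\phi_v(x)\neq\phi_v(x')$ for some $x,x'$ differing only in position $i$. So $\phi_v(x)$ is a function of $x_{A_v}$.
\item The set $S_v\subseteq A_v$ of \emph{singletons} consists of those $i$ for which $x_i$ is a function of $\phi_v(x)$.
\item $B_v=A_v\setminus S_v$.
\end{itemize}
For $i\in B_v$, a \emph{key} for $(v,i)$ is a set $K\subseteq[p]\setminus\{i\}$ such that $x_i$ is a function of $(\phi_v(x),x_K)$. Let $\rho_v(i)\geq1$ be the smallest size of a key, with $\rho_v(i)=\infty$ if there is none.

Part (iii) of the next lemma uses the random ordering argument familiar from the Caro--Wei bound (see~\cite{AS}), which was applied to locally recoverable codes by Tamo and Barg~\cite{TB}.

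\begin{lemma}
\label{lem:server}
Every server $v$ has the following properties.
\begin{enumerate}
\item[\emph{(i)}] $|S_v|\leq t$, and if $|S_v|=t$ then $B_v=\emptyset$.
\item[\emph{(ii)}] If $|S_v|=t-1$ and $i\in B_v$, then every key for $(v,i)$ contains $B_v\setminus\{i\}$.
\item[\emph{(iii)}] $\sum_{i\in B_v}1/(\rho_v(i)+1)\leq t-|S_v|$, where $1/\infty=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I,K\subseteq[p]$ be disjoint, and suppose that $x_I$ is a function of $(\phi_v(x),x_K)$. We claim that
\begin{equation}
\label{eq:count}
|I|\leq t,\quad\text{and if $|I|=t$ then } A_v\subseteq I\cup K.
\end{equation}
For each $y\in Q^K$ there is a map $\psi_y:Q^t\to Q^I$ with $\psi_y(\phi_v(x))=x_I$ whenever $x_K=y$. This map is onto, because $I$ and $K$ are disjoint, and so $|I|\leq t$. If $|I|=t$ then each $\psi_y$ is a bijection. In that case $\phi_v(x)=\psi_{x_K}^{-1}(x_I)$ is a function of $x_{I\cup K}$, which proves~\eqref{eq:count}.

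For (i), apply~\eqref{eq:count} to $S_v$ and $\emptyset$. For (ii), let $K$ be a key and apply~\eqref{eq:count} to $S_v\cup\{i\}$ and $K\setminus S_v$.

For (iii), choose a smallest key $K_i$ for each $i\in B_v$ that has a key. Order $[p]$ uniformly at random, and let $J$ be the set of those $i$ that come after every element of $K_i$. The expected size of $J$ is the sum in (iii). Given $\phi_v(x)$ and the parts outside $S_v\cup J$, we can compute $x_{S_v}$, and then compute the parts $x_i$ with $i\in J$ one at a time in the chosen order. So $|S_v|+|J|\leq t$ for every ordering, by~\eqref{eq:count}.
\end{proof}

Adapting the terminology of~\cite{BE}, we say that $v$ has \emph{Type} T$_1$ if $|S_v|=t$. For $1\leq r\leq c-1$, it has \emph{Type} T$_{r+1}$ if $|S_v|=t-1$ and $|B_v|=b_r$. The numbers $b_r$ are distinct, so this is unambiguous. All other servers are \emph{untyped}. The support of a server of Type T$_r$ has size $rt$ if $r\leq c-1$, and size $p$ if $r=c$.

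\subsection{The Weights}

Put $Z_r=(\nu_r+\cdots+\nu_c)/\nu_r$. Then $Z_1=Z$, $Z_c=1$, and $Z_r=1+(a_r/b_r)Z_{r+1}$ for $r\leq c-1$. The ratios $a_r/b_r$ are positive and decreasing, so downward induction gives $Z_1>Z_2>\cdots>Z_c$. Define
\[
u_r=\frac{\eps Z_{r+1}}{b_r}\quad(1\leq r\leq c-1),\qquad u_r=0\quad(r\geq c).
\]
Then $a_ru_r=\eps(Z_r-1)$ for $r\leq c-1$. Now $a_1=d$, and $d+1-b_r$ equals $a_{r+1}$ when $r\leq c-2$ and equals $0$ when $r=c-1$. It follows that
\begin{equation}
\label{eq:balance}
du_1=1-\eps,\qquad b_ru_r-(d+1-b_r)u_{r+1}=\eps\quad(1\leq r\leq c-1).
\end{equation}
Since the $Z_r$ decrease and the $b_r$ increase, we also have
\begin{equation}
\label{eq:mono}
\tfrac12>u_1>u_2>\cdots>u_{c-1}=\frac{\eps}{d+1}>0.
\end{equation}
Here the first inequality follows from~\eqref{eq:balance} when $d\geq2$. When $d=1$ we have $Z=3/2$ and $u_1=1/3$.

Define a non-increasing function $f$ by $f(0)=u_1$, $f(j)=u_{\lceil j/t\rceil}$ for integers $j\geq1$, and $f(\infty)=0$. The \emph{weight} of the server $v$ for the part $x_i$ is
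\[
w_v(i)=
\begin{cases}
1&\text{if } i\in S_v,\\
f(\rho_v(i))&\text{if } i\in B_v,\\
-f(|A_v|)&\text{if } i\notin A_v,
\end{cases}
\]
and the \emph{total weight} of $v$ is $W(v)=\sum_{i=1}^p w_v(i)$. The \emph{excess} of a recovering set $R$ for $x_i$ is
\[
e_i(R)=\sum_{v\in R}\bigl(1+w_v(i)\bigr)-2.
\]

For example, when $s=3$ and $t=2$ we have $\eps=15/43$, $u_1=7/43$ and $u_2=3/43$. The servers $(x_1,x_2)$, $(x_1,x_2+x_3+x_4)$ and $(x_1,x_2+\cdots+x_6)$ all have total weight $58/43=t-1+\eps$. The untyped server $(x_1+x_2+x_3,x_4+x_5+x_6)$ has total weight $42/43$.

\begin{lemma}
\label{lem:excess}
Every recovering set $R$ for $x_i$ satisfies $e_i(R)\geq0$. If $|R|\geq3$, then $e_i(R)\geq(|R|-1)(\frac12-u_1)>0$.
\end{lemma}

\begin{proof}
Some server $v'\in R$ has $i\in A_{v'}$, since otherwise a change in $x_i$ would not be visible to $R$. This server has $w_{v'}(i)\geq 0$, and every weight is at least $-u_1$. So when $|R|\geq3$,
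\[
e_i(R)\geq(|R|-1)(1-u_1)-1\geq(|R|-1)(\tfrac12-u_1).
\]
When $|R|=1$ we have $i\in S_{v'}$ and $e_i(R)=0$.

Finally let $R=\{v,v'\}$, so that $e_i(R)=w_v(i)+w_{v'}(i)$. If $i\in A_v$, both terms are non-negative. If $i\in S_{v'}$, the sum is at least $1-u_1$. Otherwise $i\notin A_v$ and $i\in B_{v'}$. As $\phi_v(x)$ is a function of $x_{A_v}$, the set $A_v$ is then a key for $(v',i)$. Hence $\rho_{v'}(i)\leq|A_v|$, and $e_i(R)=f(\rho_{v'}(i))-f(|A_v|)\geq0$.
\end{proof}

\begin{lemma}
\label{lem:total}
Every server $v$ satisfies $W(v)\leq t-1+\eps$. Moreover:
\begin{enumerate}
\item[\emph{(i)}] If equality holds and $v$ has Type \emph{T}$_{r+1}$, then $w_v(i)=u_r$ for all $i\in B_v$.
\item[\emph{(ii)}] If $v$ is untyped, the inequality is strict. If in addition $u_1\leq\eps/2$, then $W(v)\leq t-1+\eps-\eps/(d+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|S_v|=t-h$, where $h\geq0$. There are four cases.

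\smallskip
\emph{Case 1: $h=0$.} By Lemma~\ref{lem:server}(i) and~\eqref{eq:balance}, $W(v)=t-du_1=t-1+\eps$.

\smallskip
\emph{Case 2: $h=1$.} We have $|B_v|\leq d+1=b_{c-1}$. Let $r\geq1$ be the least index with $|B_v|\leq b_r$. Then $w_v(i)\leq u_r$ for all $i\in B_v$. This is trivial if $r=1$, and if $r\geq2$ it holds because Lemma~\ref{lem:server}(ii) gives
\[
\rho_v(i)\geq|B_v|-1>b_{r-1}-1=(r-1)t.
\]
Also $|A_v|\leq t-1+b_r\leq(r+1)t$. So at least $d+1-b_r$ indices lie outside $A_v$, and each of them has weight at most $-u_{r+1}$. By~\eqref{eq:balance},
\[
W(v)\leq t-1+|B_v|u_r-(d+1-b_r)u_{r+1}=t-1+\eps-(b_r-|B_v|)u_r.
\]
This proves the bound, and equality requires $w_v(i)=u_r$ for all $i\in B_v$, which is (i). If $v$ is untyped then $|B_v|<b_r$, and (ii) follows from~\eqref{eq:mono}.

\smallskip
\emph{Case 3: $h\geq2$ and $d\leq 2t+1$.} Note that $t\geq2$. We first show that $Z_2<b_1$. If $d\leq t$, then $c=2$ and $Z_2=1<b_1$. If $t<d\leq2t+1$, then $c\in\{3,4\}$ and $a_2=d-t<b_2$. So every ratio $a_r/b_r$ with $r\geq2$ is less than $1$, and $Z_2<3\leq t+1=b_1$. In both situations $u_1=\eps Z_2/b_1<\eps$.

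Each of the $d+h$ indices outside $S_v$ has weight at most $u_1$. Therefore
\[
W(v)\leq t-h+(d+h)u_1=t+1-\eps-h(1-u_1)\leq t-1+\eps-2(\eps-u_1).
\]
This is less than $t-1+\eps$, and it is at most $t-1$ when $u_1\leq\eps/2$.

\smallskip
\emph{Case 4: $h\geq2$ and $d\geq2t+2$.} We claim that $(j+1)f(j)\leq1/2$ for every integer $j\geq1$. Let $r=\lceil j/t\rceil$. If $r\geq c$ then $f(j)=0$. If $r\leq c-2$ then
\[
(j+1)f(j)\leq b_ru_r=\eps Z_{r+1}\leq\eps Z_2=b_1u_1=\frac{(t+1)(1-\eps)}{d}<\frac12.
\]
If $r=c-1$ then $j+1\leq p<3d/2$. Since $Z\geq\nu_1+\nu_2=1+d/(t+1)\geq3$, we get $(j+1)f(j)\leq p\eps/(d+1)<1/2$. This proves the claim.

By the claim and Lemma~\ref{lem:server}(iii),
\[
W(v)\leq t-h+\frac12\sum_{i\in B_v}\frac1{\rho_v(i)+1}\leq t-\frac h2\leq t-1.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:upper}
Let $p>t\geq1$. Every $[t\times m,p]$ $k$-PIR array code, linear or not, over any alphabet, satisfies
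\[
\frac km\leq\frac{p+t-1+\eps}{2p}.
\]
\end{theorem}

\begin{proof}
For each $i$, fix a family $\mathcal R_i$ of $k$ disjoint recovering sets for $x_i$, and let $U_i$ be the set of servers that lie in none of them. Put
\[
E_i=\sum_{R\in\mathcal R_i}e_i(R)+\sum_{v\in U_i}\bigl(1+w_v(i)\bigr).
\]
Then $\sum_v(1+w_v(i))=2k+E_i$. Summing over $i$ gives $mp+\sum_vW(v)=2kp+\sum_iE_i$, which we rewrite as
\begin{equation}
\label{eq:identity}
m(p+t-1+\eps)-2kp=\sum_v\bigl(t-1+\eps-W(v)\bigr)+\sum_{i=1}^pE_i.
\end{equation}
Every term on the right is non-negative, by Lemmas~\ref{lem:excess} and~\ref{lem:total} and the inequality $1+w_v(i)\geq1-u_1>0$.
\end{proof}

\section{Codes with Optimal Virtual Server Rate}
\label{sec:codes}

In the constructions below $Q$ is any finite abelian group with at least two elements. If $Q$ is the additive group of a field, the codes are linear. For $|S|=t$, we write $(S,\emptyset)$ for the server that stores $x_S$. For disjoint sets $S$ and $B$ with $|S|=t-1$ and $|B|\geq2$, we write $(S,B)$ for the server that stores $x_S$ and $\sum_{j\in B}x_j$. We call these servers \emph{standard}. In both cases the two sets are $S_v$ and $B_v$.

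A standard server $v$ can compute $\sum_{j\in A_v}x_j$. Suppose that $v$ and $v'$ are standard and
\begin{equation}
\label{eq:pair}
i\notin A_v,\qquad i\in B_{v'}\subseteq A_v\cup\{i\}\subseteq A_{v'}.
\end{equation}
Then $\{v,v'\}$ is a recovering set for $x_i$, because
\[
x_i=\sum_{j\in B_{v'}}x_j+\sum_{j\in A_v\cap S_{v'}}x_j-\sum_{j\in A_v}x_j.
\]
We shall also use a consequence of Hall's theorem~\cite{Hall}: a finite bipartite graph has a perfect matching if its two sides have equal size, it has at least one edge, and the degree is constant on each side.

\subsection{The Exact Virtual Server Rate}
\label{sec:exact}

The following construction and its pairing argument are due to Blackburn and Etzion~\cite{BE}, and the calculation of the rate by symmetry is an idea from~\cite{ZWWG}. We include them in our notation so that the rate can be compared with Theorem~\ref{thm:upper}.

\begin{construction}[\cite{BE}; any rational $s>1$]
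\label{con:BE}
For $1\leq r\leq c$ take $L\nu_r$ standard servers of Type T$_r$, using every standard server of this type equally often. Here $L$ is a positive integer for which all the multiplicities are integers.
\end{construction}

\begin{theorem}
\label{thm:exact}
For all integers $p>t\geq1$, with $s=p/t$, we have
\[
g(s,t)=\frac{p+t-1+\eps}{2p}.
\]
Over every alphabet this is also the largest virtual server rate of an arbitrary PIR array code, and it is attained by Construction~\ref{con:BE}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, it is enough to show that the construction has this rate. It has $m=LZ$ servers. Fix $i\in[p]$ and $r\leq c-1$. There are $L\nu_ra_r/p$ servers $v$ of Type T$_r$ with $i\notin A_v$, and $L\nu_{r+1}b_r/p$ servers $v'$ of Type T$_{r+1}$ with $i\in B_{v'}$. These two numbers are equal. Join $v$ to $v'$ when~\eqref{eq:pair} holds. The resulting graph has an edge, since $b_r\leq rt+1\leq\min\{(r+1)t,p\}$. The permutations of $[p]$ that fix $i$ show that the degree is constant on each side. So the graph has a perfect matching.

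As $r$ varies, these matchings split the servers with $i\notin S_v$ into recovering pairs. Each of the other servers is a recovering set by itself, and by symmetry there are $\alpha=((t-1)m+L)/p=(t-1+\eps)m/p$ of them. We obtain $k=(m+\alpha)/2$ disjoint recovering sets, as required.
\end{proof}

In particular, the lower bounds on $g(s,t)$ in~\cite{BE} that come from this construction are exact. For instance,
\[
g(3,t)=\frac{16t^2+7t+1}{24t^2+15t+3}\quad\text{for all } t.
\]
We can also refine the limit in Theorem~\ref{thm:BE}.

\begin{corollary}
For a fixed integer $s\geq2$, as $t\to\infty$,
\[
g(s,t)=\frac{s+1}{2s}-\frac{1-2^{1-s}}{2st}+O(t^{-2}).
\]
\end{corollary}

\begin{proof}
We have $a_r/b_r=(s-r)/r+O(1/t)$. Hence $\nu_r=\binom{s-1}{r-1}+O(1/t)$ and $Z=2^{s-1}+O(1/t)$.
\end{proof}

\subsection{The Structure of Optimal Codes}
\label{sec:structure}

Call a $[t\times m,p]$ $k$-PIR array code, linear or not, \emph{optimal} if $k/m=g(s,t)$.

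\begin{theorem}
\label{thm:structure}
Every optimal code has the following properties.
\begin{enumerate}
\item[\emph{(i)}] No server is untyped, and exactly $m\nu_r/Z$ servers have Type \emph{T}$_r$, for $1\leq r\leq c$.
\item[\emph{(ii)}] For each integer $r$ with $1\leq r\leq s-1$ there is a positive integer $\lambda_r$ such that every $rt$-subset of $[p]$ equals $A_v$ for exactly $\lambda_r$ servers $v$ of Type \emph{T}$_r$, and every $(rt+1)$-subset of $[p]$ equals $B_{v'}$ for exactly $\lambda_r$ servers $v'$ of Type \emph{T}$_{r+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every term on the right of~\eqref{eq:identity} vanishes. By Lemma~\ref{lem:total}, no server is untyped, and the only weights that occur are the following, where $1\leq r\leq c-1$:
\begin{itemize}
\item $1$, when $i\in S_v$;
\item $u_r$, when $v$ has Type T$_{r+1}$ and $i\in B_v$;
\item $-u_r$, when $v$ has Type T$_r$ and $i\notin A_v$.
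\end{itemize}

Fix $i$. Since $E_i=0$, the set $U_i$ is empty and every member of $\mathcal R_i$ has excess $0$. By Lemma~\ref{lem:excess}, every server with $i\notin S_v$ therefore lies in a pair from $\mathcal R_i$ whose two weights sum to zero. The numbers $u_r$ are distinct and lie strictly between $0$ and $1$, by~\eqref{eq:mono}. So for each $r\leq c-1$, these pairs give a bijection $v\mapsto v'$ from the servers of Type T$_r$ with $i\notin A_v$ to the servers of Type T$_{r+1}$ with $i\in B_{v'}$.

Let $N_r$ be the number of servers of Type T$_r$. Summing over $i$, we find that $N_ra_r=N_{r+1}b_r$. Thus $N_r=N_1\nu_r$, and (i) follows.

Now let $r\leq s-1$, so that $rt\leq d$ and $b_r=rt+1$. In the bijection above, $A_v$ is a key for $(v',i)$, and so $B_{v'}\setminus\{i\}\subseteq A_v$ by Lemma~\ref{lem:server}(ii). Both sets have size $rt$, so $B_{v'}=A_v\cup\{i\}$. Consequently, for every $rt$-set $A$ and every $i\notin A$, the number of servers of Type T$_r$ with support $A$ equals the number of servers of Type T$_{r+1}$ with $B_{v'}=A\cup\{i\}$. The inclusion graph between the $rt$-subsets and the $(rt+1)$-subsets of $[p]$ is connected, so all these numbers have a common value $\lambda_r$. It is positive by (i).
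\end{proof}

\begin{corollary}
\label{cor:many}
If $s\geq2$, an optimal code has $m\geq\binom{p+1}{rt+1}$ servers, for every integer $r$ with $1\leq r\leq s-1$.
\end{corollary}

\begin{proof}
There are at least $\binom p{rt}$ servers of Type T$_r$ and at least $\binom p{rt+1}$ of Type T$_{r+1}$.
\end{proof}

\subsection{The Number of Servers when $s$ is an Integer}
\label{sec:integer}

Let $s\geq2$ be an integer. For $2\leq r\leq s-1$, Theorem~\ref{thm:structure}(ii) counts the servers of Type T$_r$ in two ways, and so
\begin{equation}
\label{eq:lambda}
\lambda_r\binom p{rt}=\lambda_{r-1}\binom p{(r-1)t+1}\qquad(2\leq r\leq s-1).
\end{equation}
These equations determine $(\lambda_1,\ldots,\lambda_{s-1})$ up to a scalar. Let $(\lambda_1^*,\ldots,\lambda_{s-1}^*)$ be the solution in positive integers with greatest common divisor $1$ (so $\lambda_1^*=1$ when $s=2$). Define
\[
m_0=\lambda_1^*\binom pt+\sum_{r=1}^{s-1}\lambda_r^*\binom p{rt+1},
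\qquad
k_0=m_0-\sum_{r=1}^{s-1}\lambda_r^*\binom{p-1}{rt}.
\]

The next construction thins out Construction~\ref{con:BE}, and shows that~\eqref{eq:lambda} is the only obstruction. Servers were first saved at the same rate in~\cite{CKYZ}, and we do not claim that these codes are shorter than the ones given there. Our contribution is the proof that no other length is possible.

\begin{construction}[$s$ an integer, $s\geq2$]
\label{con:min}
Let $(\lambda_r)$ be a solution of~\eqref{eq:lambda} in positive integers. For $1\leq r\leq s-1$, let $\mathcal A_r$ be the multiset containing each $rt$-subset of $[p]$ exactly $\lambda_r$ times, and let $\mathcal B_{r+1}$ contain each $(rt+1)$-subset exactly $\lambda_r$ times. For $2\leq r\leq s-1$, join $B\in\mathcal B_r$ to $A\in\mathcal A_r$ when $B\subseteq A$. The two sides of this graph have equal size by~\eqref{eq:lambda}, and the degree is constant and positive on each side. Choose a perfect matching in it. The servers are
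\begin{itemize}
\item $(A,\emptyset)$ for each $A\in\mathcal A_1$, of Type T$_1$;
\item $(A\setminus B,B)$ for each matched pair $A\in\mathcal A_r$, $B\in\mathcal B_r$, of Type T$_r$, for $2\leq r\leq s-1$;
\item $([p]\setminus B,B)$ for each $B\in\mathcal B_s$, of Type T$_s$.
\end{itemize}
\end{construction}

\begin{theorem}
\label{thm:servers}
Let $s\geq2$ and $t\geq1$ be integers, and fix any alphabet. An optimal $[t\times m,st]$ $k$-PIR array code exists if and only if $(m,k)=(\ell m_0,\ell k_0)$ for some positive integer $\ell$. Over a field, the code may be taken to be linear.
\end{theorem}

\begin{proof}
Apply Construction~\ref{con:min} with $\lambda_r=\ell\lambda_r^*$. It has $m=\ell m_0$ servers. Fix $i$. For each $r\leq s-1$ and each $rt$-set $A$ not containing $i$, pair the $\lambda_r$ servers of Type T$_r$ that have support $A$ with the $\lambda_r$ servers $v'$ of Type T$_{r+1}$ that have $B_{v'}=A\cup\{i\}$. These pairs satisfy~\eqref{eq:pair}, and they use every server with $i\notin S_v$ exactly once. Their number is $\sum_r\lambda_r\binom{p-1}{rt}$. Together with the remaining servers, taken singly, they give $k=\ell k_0$ disjoint recovering sets for $x_i$.

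Let $N_r$ be the number of servers of Type T$_r$. Then $N_{r+1}/N_r=\binom p{rt+1}/\binom p{rt}=a_r/b_r$, so $N_1=\eps m$. If $\alpha_i$ servers have $i\in S_v$, then $2k=m+\alpha_i$. Summing over $i$ gives $2kp=mp+(t-1)m+N_1$, and so the code is optimal.

Conversely, take any optimal code. The integers $\lambda_r$ of Theorem~\ref{thm:structure} satisfy~\eqref{eq:lambda}, so $\lambda_r=\ell\lambda_r^*$ for some positive integer $\ell$. Counting the servers of each type gives $m=\ell m_0$, and then $k=g(s,t)m=\ell k_0$.
\end{proof}

For $s=2$ we get $m_0=\binom{2t+1}{t}$, so the code given for this case in~\cite{BE} is already as short as possible. For $s=3$ we have $(\lambda_1^*,\lambda_2^*)=(t+1,2t)/\gcd(2,t+1)$. Some small cases appear in Table~\ref{tab:servers}. The last column is the least number of servers in Construction~\ref{con:BE}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|r|r|r|}
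\hline
$s$&$t$&$(\lambda_r^*)$&$k_0$&$m_0$&$m$ in~\cite{BE}\\\hline
2&3&$(1)$&25&35&35\\\hline
3&2&$(3,4)$&79&129&129\\\hline
3&3&$(2,3)$&332&528&2640\\\hline
3&4&$(5,8)$&5225&8195&57365\\\hline
4&2&$(5,4,8)$&407&708&2124\\\hline
4&3&$(28,15,54)$&20944&35464&70928\\\hline
5&2&$(35,20,24,64)$&7963&14335&14335\\\hline
\end{tabular}
\caption{The smallest optimal codes; in each row $g(s,t)=k_0/m_0$}
\label{tab:servers}
\end{table}

\subsection{Codes with Nearly Optimal Rate}
\label{sec:near}

Corollary~\ref{cor:many} applies only when the rate is exactly optimal. We now show that an exponential bound survives a small loss in rate. For fixed $s$, the number $Z$ is bounded independently of $t$, since $a_r/b_r<s$. So the loss allowed below has order $1/t^2$, and the exponent is linear in $t$.

\begin{theorem}
\label{thm:near}
Let $s\geq2$ be rational. If a $[t\times m,p]$ $k$-PIR array code with $p=st$ satisfies
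\[
\frac km\geq g(s,t)-\frac1{(4pZ)^2},
\]
then $m\geq2^{(p-t)/(2Z)}$.
\end{theorem}

\begin{proof}
One server cannot recover all the parts, so $m\geq2$. We may therefore assume that $\eps d>2$. Then $d\geq3$, and $u_1<1/d$ gives $u_1<\eps/2$ and $u_1<1/3$.

Keep the notation from the proof of Theorem~\ref{thm:upper}, and put
\[
\Delta=2p\bigl(g(s,t)-k/m\bigr)\leq\frac{\eps^2}{8p}.
\]
Both sides of~\eqref{eq:identity} equal $m\Delta$. Hence $\sum_iE_i\leq m\Delta$, and by Lemma~\ref{lem:total}(ii) at most $m\Delta(d+1)/\eps$ servers are untyped.

Let $N_1$ be the number of servers of Type T$_1$, and let $\alpha_i$ be the number of servers with $i\in S_v$. At most $\alpha_i$ members of $\mathcal R_i$ have size one, so $2k\leq m+\alpha_i$. Summing over $i$ gives $2kp\leq m(p+t-1)+N_1$, that is, $N_1\geq(\eps-\Delta)m$.

Consider the $N_1d$ pairs $(v,i)$ in which $v$ has Type T$_1$ and $i\notin A_v$. We divide them into three classes.
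\begin{enumerate}
\item[(a)] Either $v\in U_i$, or $v$ lies in a set $R\in\mathcal R_i$ with $|R|\geq3$, or $\{v,v'\}\in\mathcal R_i$ for some $v'$ with $i\in S_{v'}$. In the first and last cases there is a contribution of at least $1-u_1$ to $E_i$. In the second case $R$ contains at most $|R|-1$ such servers $v$, and $e_i(R)\geq(|R|-1)/6$ by Lemma~\ref{lem:excess}. So this class has at most $6\sum_iE_i\leq6m\Delta$ pairs.
\item[(b)] $\{v,v'\}\in\mathcal R_i$, where $i\in B_{v'}$ and $v'$ is untyped. Each $v'$ arises at most once for each $i$, so this class has at most $pm\Delta(d+1)/\eps$ pairs.
\item[(c)] $\{v,v'\}\in\mathcal R_i$, where $i\in B_{v'}$ and $v'$ has a type. Then $|S_{v'}|=t-1$ and $|B_{v'}|\geq b_1=t+1$. Since $A_v$ is a key of size $t$ for $(v',i)$, Lemma~\ref{lem:server}(ii) forces $B_{v'}=A_v\cup\{i\}$.
\end{enumerate}
As $d+6\leq p(d+1)$, the number of pairs in class (c) is at least
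\[
m\Bigl(\eps d-\Delta\bigl(d+6+p(d+1)/\eps\bigr)\Bigr)\geq m\Bigl(\eps d-\frac{\eps(d+1)}4\Bigr)\geq\frac{\eps d}{2}\,m.
\]

Form a graph on the servers, with an edge $vv'$ labelled $i$ for each pair in class (c). The graph is simple, because $v$ and $v'$ determine $i$. Edges that meet at a vertex have different labels, because the members of $\mathcal R_i$ are disjoint. By repeatedly deleting vertices of degree less than $\eps d/2$, we reach a non-empty subgraph $H$ of minimum degree $D\geq\eps d/2$.

Map each vertex $v$ of $H$ to the set $A_v$ if it has Type T$_1$, and to $B_v$ otherwise. The ends of an edge labelled $i$ go to sets that differ exactly in $i$. So the image is a non-empty set of vertices of the $p$-dimensional cube, each having at least $D$ neighbours in the image. Any such set has at least $2^D$ elements. (This standard fact follows by induction on $D$: split the set along a coordinate on which it is not constant, and note that each vertex loses at most one neighbour.) Hence $m\geq2^D\geq2^{\eps d/2}$.
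\end{proof}

\section{Conclusions and Open Problems}
\label{sec:conclude}

The largest virtual server rate of a PIR array code is given by~\eqref{eq:main} for every admissible pair $(s,t)$. It does not depend on the alphabet, and nonlinear encoding does not increase it. For integer $s$ we know all the lengths at which it is attained. For each fixed $s\geq2$, the large number of servers in the known optimal codes cannot be avoided. Two questions are left open.

\begin{enumerate}
\item What is the least number of servers in an optimal code when $s$ is not an integer? Theorem~\ref{thm:structure} still fixes the proportion of each type. However, a recovering pair of Types T$_{c-1}$ and T$_c$ satisfies only an inclusion $B_{v'}\subseteq A_v\cup\{i\}$, which leaves more freedom. The codes in~\cite{ZWWG} show that this freedom can save many servers when $s$ is close to $1$.

\item Fix $s\geq2$. How close to $g(s,t)$ can the rate be if the number of servers is bounded by a polynomial in $t$? Theorem~\ref{thm:near} shows that the loss has order at least $1/t^2$. We do not know whether it must have order at least $1/t$.
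\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS}
N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

\bibitem{BE}
S.~R. Blackburn and T.~Etzion, PIR array codes with optimal virtual server rate, \emph{IEEE Trans. Inform. Theory} 65 (2019), 6136--6145; arXiv:1607.00235.

\bibitem{CKYZ}
Y.~M. Chee, H.~M. Kiah, E.~Yaakobi and H.~Zhang, A generalization of the Blackburn--Etzion construction for private information retrieval array codes, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2019), 1062--1066.

\bibitem{CGKS}
B.~Chor, O.~Goldreich, E.~Kushilevitz and M.~Sudan, Private information retrieval, \emph{J. ACM} 45 (1998), 965--981.

\bibitem{FVY}
A.~Fazeli, A.~Vardy and E.~Yaakobi, PIR with low storage overhead: coding instead of replication, arXiv:1505.06241 (2015).

\bibitem{Hall}
P.~Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

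\bibitem{HL}
H.~D.~L. Hollmann and U.~Luha\"a\"ar, Optimal possibly nonlinear 3-PIR codes of small size, arXiv:2208.14552 (2022).

\bibitem{TB}
I.~Tamo and A.~Barg, Bounds on locally recoverable codes with multiple recovering sets, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2014), 691--695.

\bibitem{WZ}
C.~Wang and Y.~Zhang, PIR array codes: the optimality of Blackburn--Etzion construction, \emph{Proc. IEEE Int. Symp. Inform. Theory} (2023), 1342--1347.

\bibitem{ZWWG}
Y.~Zhang, X.~Wang, H.~Wei and G.~Ge, On private information retrieval array codes, \emph{IEEE Trans. Inform. Theory} 65 (2019), 5565--5573; arXiv:1609.09167.

\end{thebibliography}

\end{document}
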